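\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Stochastic and Coordinate Gradients Achieve $\cO(\eps^{-7/4})$ Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many stochastic gradients are needed to find an $\eps$-stationary point of a nonconvex function with Lipschitz gradient and Hessian, under the general noise condition $\E\norm{G}^2\le A(f-\inf f)+B\norm{\nabla f}^2+\sigma^2$. Earlier guarantees are of order $\eps^{-2}$ even under strong growth, where $A=\sigma=0$. We show that a momentum method with one sample per update needs $\cO(B\eps^{-7/4}+(\sigma^2+A\Delta)\eps^{-7/2})$ samples, where $\Delta$ bounds the initial gap. For every $B>1$ we prove a lower bound against all randomized algorithms that matches in every parameter up to an absolute constant. The same method accelerates nonconvex coordinate descent. It needs $\cO(\sum_i\sqrt{L_i}\,\eps^{-7/4})$ partial derivatives, compared with the classical $\cO(\sum_iL_i\,\eps^{-2})$.
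\end{abstract}

\section{Introduction}
We seek a point with $\norm{\nabla f(x)}\le\eps$ for a lower-bounded, possibly nonconvex $f:\bR^d\to\bR$, given only unbiased estimates $G$ of the gradient. A standard general model of the noise \citep{khaled2023} is
\begin{equation}\label{eq:abc}\textstyle
\E G=\nabla f(x),\qquad \E\norm{G}^2\le A\,(f(x)-\inf f)+B\norm{\nabla f(x)}^2+\sigma^2 .
\end{equation}
The case $A=\sigma=0$ is the strong growth condition \citep{schmidt2013}, which models interpolation, gradient sparsification and random directional derivatives. Under this condition, stochastic gradient descent needs $\cO(\eps^{-2})$ samples when $\nabla f$ is Lipschitz \citep{vaswani2019}. A Lipschitz Hessian lowers the exponent to $7/4$ for exact gradients \citep{carmon2017,lilin2023,marumo2024}, and it lowers the cost of bounded variance from $\eps^{-4}$ to $\eps^{-7/2}$ \citep{fang2019,cutkosky2020}. Under strong growth we know of no improvement on $\eps^{-2}$. \citet{roy2020} study this setting with the further goal of escaping saddle points, and obtain $\widetilde\cO(\eps^{-2})$ with gradients and $\widetilde\cO(\eps^{-5/2})$ with stochastic Hessians. Randomized coordinate descent has the same gap. It accelerates on convex functions \citep{nesterov2012,lee2013,allenzhu2016,nesterov2017}, while its nonconvex guarantee is of order $\eps^{-2}$. We ask whether nonconvex acceleration survives noise that is as large as the gradient, and what the optimal complexity under \eqref{eq:abc} is.

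Most accelerated nonconvex methods watch their trajectory and intervene when it moves too far or reveals negative curvature. With relative noise these tests are unreliable, and making the relative error a power of $\eps$ costs a power of $1/\eps$ in samples. We use no tests. The iterate moves along its velocity for an exponentially distributed time, so the expected change in $f$ is given exactly by the gradient at the landing point. That change cancels against the change in kinetic energy, whatever the curvature is. This device comes from continuized acceleration \citep{even2021} and exponential random scaling \citep{zhang2024}. \citet{hermant2026} use it to obtain the exponent $7/4$ with exact gradients, and their method is the closest to ours.

Our analysis shows that a preconditioned descent step on the same sample pays for the noise injected into the velocity. The remaining dissipation controls both the average gradient and the length of a window of $m$ updates. Averaging the window, as in \citet{lilin2023} and \citet{marumo2024}, then gives a stationary point. The resulting bound has no logarithmic factor and uses only second moments of the noise. For the lower bound, we combine a chain of stiff blocks, of the kind used by \citet{zhou2026} for deterministic exact-gradient methods, with the random masking of \citet{arjevani2023}. A second, much rarer mask hides what an arbitrary randomized algorithm could otherwise learn from the stiff blocks.

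\section{Preliminaries}\label{sec:prelim}
Let $f:\bR^d\to\bR$ be twice continuously differentiable and bounded below, and let $\Delta\ge f(x^0)-\inf f$. Norms are Euclidean or operator norms, and $\norm{u}_P^2=\inner{u}{Pu}$. Constants hidden by $\cO(\cdot)$ and $\Omega(\cdot)$ are absolute. Each oracle call uses fresh randomness and returns one vector.

\begin{definition}
A random point $\hat x$ is $\eps$-stationary if $\E\norm{\nabla f(\hat x)}\le\eps$.
\end{definition}
\begin{assumption}\label{ass:hessian}
The Hessian of $f$ is $\rho$-Lipschitz for some $\rho>0$.
\end{assumption}

One condition covers stochastic gradients and partial derivatives together. It requires that the sample can also serve as a descent direction.
\begin{assumption}\label{ass:oracle}
There are a symmetric positive definite matrix $P$ and constants $S>0$ and $A,\sigma\ge0$ with the following property. At every $y$, the oracle returns $G$ with $\E G=\nabla f(y)$ and
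\begin{align}
\E\norm{G}^2&\le A\,(f(y)-\inf f)+S\norm{\nabla f(y)}_P^2+\sigma^2,\label{eq:noise}\\
\E f(y-tPG)&\le f(y)-t\norm{\nabla f(y)}_P^2+\tfrac{t^2}{2}\E\norm{G}^2\quad\text{for all }t>0.\label{eq:descent}
\end{align}
\end{assumption}
For example, if $\nabla f$ is $L$-Lipschitz and \eqref{eq:abc} holds, we can take $P=L^{-1/2}I$ and $S=B\sqrt L$.

The exponent $2$ is easy to locate in this example. When $A=\sigma=0$, the choice $t=1/S$ in \eqref{eq:descent} gives an expected decrease of $\norm{\nabla f(y)}^2/(2BL)$. Hence $\cO(BL\Delta/\eps^2)$ updates suffice. To do better, we follow a damped trajectory with time step about $1/S$ over windows of duration $\tau$. We show that a window which dissipates energy $\delta$ yields a gradient of norm $\cO(\sqrt\delta/\tau+\rho\tau^2\delta)$. Both terms are $\cO(\eps)$ for $\tau=(\rho\eps)^{-1/4}$ and $\delta$ of order $\eps^2\tau^2$. The total cost is then
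\begin{equation}\label{eq:target}\textstyle
\underbrace{\cO(S\tau)}_{\text{samples in a window}}\ \underbrace{\cO(\Delta/\delta)}_{\text{windows}}=\cO\bigl(S\Delta\rho^{1/4}\eps^{-7/4}\bigr).
\end{equation}
Section~\ref{sec:energy} bounds the dissipation, and Section~\ref{sec:gradient} converts it into a gradient bound.

\section{Energy Dissipation under Relative Noise}\label{sec:energy}
Fix $\theta>0$ and an integer $m\ge1$. Start from $x_0=x^0$ and $v_0=0$. At update $k$, draw an independent exponential variable $s_k$ with mean $\theta$, call the oracle at $y_k$ to obtain $G_k$, and set
\begin{equation}\label{eq:update}\textstyle
y_k=x_k+s_kv_k,\qquad x_{k+1}=y_k-\theta PG_k,\qquad v_{k+1}=\frac m{m+1}(v_k-\theta G_k).
\end{equation}
Write $\E_k$ for the expectation given everything before $s_k$ is drawn. Define the energy $H_k=f(x_k)-\inf f+\frac12\norm{v_k}^2$.

Under Assumption~\ref{ass:hessian}, $f$ and $\nabla f$ grow at most polynomially. Integration by parts against the density $e^{-s/\theta}/\theta$ therefore gives
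\begin{equation}\label{eq:exp}\textstyle
\E_kf(y_k)=f(x_k)+\theta\,\E_k\inner{\nabla f(y_k)}{v_k}.
\end{equation}
The velocity update contains the same inner product with the opposite sign. Only the second moment of $G_k$ remains, and the descent step pays for it with room to spare.

\begin{lemma}\label{lem:energy}
Under Assumptions~\ref{ass:hessian} and~\ref{ass:oracle}, if $\theta S\le1/4$ and $\theta^2A\le1$, then
\begin{equation}\label{eq:energy}\textstyle
\E_k\bigl[H_{k+1}+\frac1m\norm{v_{k+1}}^2+\theta^2\norm{G_k}^2\bigr]\le(1+4\theta^2A)H_k+4\theta^2\sigma^2 .
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:upper}. The constant $S$ restricts only the time step, and it contributes no error term to \eqref{eq:energy}.

\section{From Small Dissipation to a Small Gradient}\label{sec:gradient}
A typical window dissipates little energy, so the algorithm averages the query points of a randomly placed window. It uses no function values, minibatches or restarts.

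\begin{algorithm}[htbp]
\caption{Momentum with one sample per update}\label{alg:main}
\begin{algorithmic}[1]
\Require Starting point $x^0$, tolerance $\eps>0$, and $\Delta,\rho,P,S,A,\sigma$.
\State Set $\tau=(\rho\eps)^{-1/4}$, $\delta=\eps^2\tau^2/128$ and $J=\lceil\Delta/\delta\rceil$.
\State Set $m=\lceil4S\tau+8\sigma^2\tau^2/\delta+24A\tau^2J\rceil$ and $\theta=\tau/m$.
\State Draw $I$ uniformly from $\{0,\ldots,mJ-1\}$. Set $x_0=x^0$ and $v_0=0$.
\For{$k=0,\ldots,I+m-1$}
  \State Draw $s_k$, call the oracle at $y_k$, and apply \eqref{eq:update}.
\EndFor
\State \textbf{return} $\hat x=\frac1m\sum_{j=0}^{m-1}y_{I+j}$.
\end{algorithmic}
\end{algorithm}

\paragraph{Stationarity and sample complexity.} The gradient at $\hat x$ is close to the average gradient when the window is short. We therefore need one bound on that average and one on the spread of the window.

\begin{proposition}\label{prop:window}
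Suppose Assumptions~\ref{ass:hessian} and~\ref{ass:oracle} hold and $\norm P\le\tau$. For $0\le j<m$,
\[\textstyle
\E\bigl\lVert\frac1m\sum_{i=0}^{m-1}\nabla f(y_{I+i})\bigr\rVert\le4\sqrt{3\delta}/\tau,\qquad \E\norm{y_{I+j}-y_I}^2\le60\tau^2\delta .
\]
\end{proposition}

Both estimates come from the fact that a sum of consecutive samples telescopes into velocities. They give the following guarantee, proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Suppose Assumptions~\ref{ass:hessian} and~\ref{ass:oracle} hold, $\norm P\le(\rho\eps)^{-1/4}$ and $\Delta\ge\eps^{3/2}\rho^{-1/2}$. Algorithm~\ref{alg:main} returns an $\eps$-stationary point, and its number of oracle calls is always
\[\textstyle
\cO\bigl(\Delta\rho^{1/2}\eps^{-3/2}+S\Delta\rho^{1/4}\eps^{-7/4}+(\sigma^2+A\Delta)\Delta\rho^{1/2}\eps^{-7/2}\bigr).
\]
\end{theorem}

\paragraph{Three oracles.} Appendix~\ref{app:oracles} verifies Assumption~\ref{ass:oracle} in each case below. The lower limits on the curvature constants hold once $\eps$ is small, and they can always be met by increasing those constants.

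\begin{corollary}\label{cor:main}
Suppose Assumption~\ref{ass:hessian} holds and $\Delta\ge\eps^{3/2}\rho^{-1/2}$.
\begin{enumerate}
\item[(a)] If $\nabla f$ is $L$-Lipschitz with $L\ge\sqrt{\rho\eps}$, and \eqref{eq:abc} holds with $B\ge1$, then an $\eps$-stationary point is found with $\cO(\mathcal N)$ stochastic gradients, where
\begin{equation}\label{eq:N}\textstyle
\mathcal N=B\Delta L^{1/2}\rho^{1/4}\eps^{-7/4}+(\sigma^2+A\Delta)\Delta\rho^{1/2}\eps^{-7/2}.
\end{equation}
\item[(b)] If $\partial_i^2f\le L_i$ everywhere, with each $L_i\ge\sqrt{\rho\eps}$, then an $\eps$-stationary point is found with $\cO\bigl(\Delta\rho^{1/4}\eps^{-7/4}\sum_i\sqrt{L_i}\bigr)$ partial derivatives.
\item[(c)] If $\nabla^2f\preceq M$ everywhere for a possibly unknown $M\succeq0$ with $\operatorname{tr}M\le\Theta$ and $\Theta\ge d\sqrt{\rho\eps}$, then an $\eps$-stationary point is found with $\cO\bigl(\sqrt{d\Theta}\,\Delta\rho^{1/4}\eps^{-7/4}\bigr)$ directional derivatives.
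\end{enumerate}
\end{corollary}

Part (b) assumes no Lipschitz constant for the full gradient. Up to a constant, it is never worse than the classical bound $\cO(\Delta\eps^{-2}\sum_iL_i)$. An accelerated full-gradient method costs $\cO(d\sqrt L\,\Delta\rho^{1/4}\eps^{-7/4})$ partial derivatives. This is larger by a factor of $\sqrt d$ when $L=d\,L_1=\cdots=d\,L_d$.

\section{Matching Lower Bounds}\label{sec:lower}
An algorithm may now choose its query points and its output in any randomized, adaptive way. It starts at $x^0=0$ and sees only the oracle answers.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $B>1$, $A,\sigma\ge0$, $L\ge C\sqrt{\rho\eps}$ and $\Delta\ge C\eps^{3/2}\rho^{-1/2}$, and let $d$ be sufficiently large. For every algorithm making at most $c\,\mathcal N$ calls, there are a function $f$ and an oracle satisfying \eqref{eq:abc} such that $\nabla f$ is $L$-Lipschitz, $\nabla^2f$ is $\rho$-Lipschitz, $f(0)-\inf f\le\Delta$, and the output has $\norm{\nabla f(\hat x)}\ge3\eps$ with probability at least $1/2$.
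\end{theorem}

Together with Corollary~\ref{cor:main}(a), this shows that the dimension-free complexity under \eqref{eq:abc} is $\Theta(\mathcal N)$. In particular, it is $\Theta(B\Delta L^{1/2}\rho^{1/4}\eps^{-7/4})$ under strong growth.

For partial derivatives we prove a bound for a narrower class. A coordinate method is \emph{zero-respecting} if its query points and output are supported on the coordinates for which it has already received a nonzero partial derivative. It may choose coordinates randomly and adaptively. Algorithm~\ref{alg:main}, started at zero, is such a method.

\begin{theorem}\label{thm:coordinate}
Let $L$ and $\Delta$ be as in Theorem~\ref{thm:lower}, and let $d\ge C\Delta L^{1/2}\rho^{1/4}\eps^{-7/4}$. On functions with $L$-Lipschitz gradient, $\rho$-Lipschitz Hessian and $f(0)-\inf f\le\Delta$, every zero-respecting coordinate method needs $\Omega(d\Delta L^{1/2}\rho^{1/4}\eps^{-7/4})$ partial derivatives to find an $\eps$-stationary point.
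\end{theorem}

This matches Corollary~\ref{cor:main}(b) when $L_1=\cdots=L_d=L$. Appendix~\ref{app:hard} constructs the hard function, and Appendix~\ref{app:lower} proves both theorems.

\section{Conclusion}
Noise proportional to the gradient does not change the optimal exponent for nonconvex functions with Lipschitz Hessian. It multiplies the complexity by exactly the order of $B$, and the other two noise terms add separately. The same energy estimate gives accelerated coordinate and directional derivative methods. Our guarantees concern first-order stationarity and assume known constants. The hard oracle in Theorem~\ref{thm:lower} is not the gradient of a smooth sampled loss, so methods that query one smooth sample at several points may be faster. We also leave open whether Theorem~\ref{thm:coordinate} holds without the zero-respecting restriction.

\appendix
\numberwithin{equation}{section}

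\section{Analysis of the Momentum Method}\label{app:upper}
\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We first bound the change in energy and then use \eqref{eq:noise} to absorb the noise. Put
\[\textstyle
a=\theta\,\E_k\norm{\nabla f(y_k)}_P^2,\qquad b=\theta^2\,\E_k\norm{G_k}^2 .
\]
Both are finite, because $f$ and $\nabla f$ grow polynomially and $s_k$ has moments of all orders. Unbiasedness gives
\[\textstyle
\frac12\E_k\norm{v_k-\theta G_k}^2=\frac12\norm{v_k}^2-\theta\,\E_k\inner{\nabla f(y_k)}{v_k}+\frac b2 .
\]
Adding \eqref{eq:exp} cancels the inner product, so
\begin{equation}\label{eq:cancel}\textstyle
\E_k\bigl[f(y_k)-\inf f+\frac12\norm{v_k-\theta G_k}^2\bigr]=H_k+\frac b2 .
\end{equation}
By \eqref{eq:descent}, $\E_kf(x_{k+1})\le\E_kf(y_k)-a+b/2$. By \eqref{eq:update},
\[\textstyle
\frac12\norm{v_k-\theta G_k}^2=\frac12(1+\frac1m)^2\norm{v_{k+1}}^2\ge\frac12\norm{v_{k+1}}^2+\frac1m\norm{v_{k+1}}^2 .
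\]
Combining these two facts with \eqref{eq:cancel} gives
\begin{equation}\label{eq:ab}\textstyle
\E_k\bigl[H_{k+1}+\frac1m\norm{v_{k+1}}^2\bigr]\le H_k-a+b .
\end{equation}

To compare $a$ with $b$, note that \eqref{eq:cancel} also implies $\E_kf(y_k)-\inf f\le H_k+b/2$. Multiply \eqref{eq:noise} by $\theta^2$ and use $\theta S\le1/4$ and $\theta^2A\le1$. This gives $b\le\theta^2AH_k+b/2+a/4+\theta^2\sigma^2$, that is, $a\ge2b-4\theta^2(AH_k+\sigma^2)$. Substitution in \eqref{eq:ab} proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
For the analysis, continue the iteration for $N=m(J+1)$ updates, independently of $I$. Since $\theta^2N\le2\tau^2J/m$, the choice of $m$ ensures
\[\textstyle
\theta S\le\frac14,\qquad 4\theta^2AN\le\frac13,\qquad 4\theta^2\sigma^2N\le J\delta .
\]
Thus Lemma~\ref{lem:energy} applies. We have $H_0\le\Delta\le J\delta$. Let $t\le N$ and suppose that $\E H_k\le3J\delta$ for all $k<t$. Summing \eqref{eq:energy} gives
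\[\textstyle
\E H_t+\sum_{k<t}\E\bigl[\frac1m\norm{v_{k+1}}^2+\theta^2\norm{G_k}^2\bigr]\le J\delta+\frac13\cdot3J\delta+J\delta=3J\delta .
\]
By induction this holds for $t=N$. The index $I$ is uniform on $mJ$ values and $v_0=0$, so
\begin{equation}\label{eq:typical}\textstyle
\E\norm{v_{I+j}}^2\le3\delta\ \ (0\le j\le m),\qquad\theta^2\,\E\norm{G_{I+j}}^2\le3\delta/m\ \ (0\le j<m).
\end{equation}

Write $\norm{X}_2=(\E\norm X^2)^{1/2}$ for a random vector $X$. The velocity update says that $\theta G_k=v_k-v_{k+1}-v_{k+1}/m$. For $0\le j\le m$, telescoping and \eqref{eq:typical} give
\begin{equation}\label{eq:telescope}\textstyle
\bigl\lVert\theta\sum_{i<j}G_{I+i}\bigr\rVert_2=\bigl\lVert v_I-v_{I+j}-\frac1m\sum_{i=1}^jv_{I+i}\bigr\rVert_2\le3\sqrt{3\delta}.
\end{equation}

For the average gradient, condition on $I$. The vectors $G_k-\nabla f(y_k)$ are martingale differences whose second moments are at most $\E\norm{G_k}^2$. Hence \eqref{eq:typical} gives
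\[\textstyle
\bigl\lVert\theta\sum_{i<m}\bigl(G_{I+i}-\nabla f(y_{I+i})\bigr)\bigr\rVert_2\le\sqrt{3\delta}.
\]
Combine this with \eqref{eq:telescope} for $j=m$ and divide by $m\theta=\tau$. This proves the first estimate.

For the spread, \eqref{eq:update} gives
\[\textstyle
y_{I+j}-y_I=\sum_{i=1}^js_{I+i}v_{I+i}-P\,\theta\sum_{i<j}G_{I+i}.
\]
Each $s_k$ is independent of $(v_k,I)$ and has second moment $2\theta^2$. The first sum therefore has norm at most $m\theta\sqrt{6\delta}=\tau\sqrt{6\delta}$. The second term has norm at most $3\tau\sqrt{3\delta}$ by \eqref{eq:telescope} and $\norm P\le\tau$. Since $(\sqrt6+3\sqrt3)^2<60$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Expand each $\nabla f(y_{I+j})$ to first order about $\hat x$. The linear terms average to zero. The mean also minimizes the average squared distance, so
\[\textstyle
\bigl\lVert\nabla f(\hat x)-\frac1m\sum_{j<m}\nabla f(y_{I+j})\bigr\rVert\le\frac\rho{2m}\sum_{j<m}\norm{y_{I+j}-\hat x}^2\le\frac\rho{2m}\sum_{j<m}\norm{y_{I+j}-y_I}^2 .
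\]
Proposition~\ref{prop:window} and $\rho\tau^4=1/\eps$ now give
\[\textstyle
\E\norm{\nabla f(\hat x)}\le4\sqrt{3\delta}/\tau+30\rho\tau^2\delta=\bigl(4\sqrt{3/128}+30/128\bigr)\eps<\eps .
\]
The algorithm makes at most $m(J+1)$ calls. The assumption $\Delta\ge\eps^2\tau^2$ gives $J+1=\cO(\Delta\rho^{1/2}\eps^{-3/2})$ and $m=\cO(1+S\tau+(\sigma^2+A\Delta)/\eps^2)$. Their product is the stated bound.
\end{proof}

\section{Verification of the Oracle Condition}\label{app:oracles}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case we choose $P$ and $S$ with $\norm P\le\tau$ and $S\tau\ge1$. The second inequality lets the second term of Theorem~\ref{thm:upper} absorb the first. Write $g=\nabla f(y)$.

For (a), take $P=L^{-1/2}I$ and $S=B\sqrt L$. Then \eqref{eq:noise} is \eqref{eq:abc}, and \eqref{eq:descent} is the expectation of the usual smoothness inequality.

For (b), take $P=\operatorname{diag}(L_i^{-1/2})$, $S=\sum_i\sqrt{L_i}$ and $A=\sigma=0$. As in the convex case \citep{allenzhu2016,nesterov2017}, draw coordinate $i$ with probability $p_i=\sqrt{L_i}/S$ and return $G=g_ie_i/p_i$. Then $\E G=g$ and $\E\norm G^2=\sum_ig_i^2/p_i=S\norm g_P^2$. The step $tPG$ changes only coordinate $i$, and $L_i\norm{PG}^2=\norm G^2$. The bound $\partial_i^2f\le L_i$ therefore gives $f(y-tPG)\le f(y)-t\inner g{PG}+\frac{t^2}2\norm G^2$, which implies \eqref{eq:descent}.

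For (c), draw $u$ uniformly from the unit sphere and return $G=d\inner gu\,u$. Then $\E G=g$ and $\E\norm G^2=d\norm g^2$. The fourth moments of $u$ give
\[\textstyle
\E\inner G{MG}=\frac d{d+2}\bigl(\norm g^2\operatorname{tr}M+2\inner g{Mg}\bigr)\le3\Theta\norm g^2 .
\]
Take $P=\sqrt{d/(3\Theta)}\,I$, $S=\sqrt{3d\Theta}$ and $A=\sigma=0$. Then \eqref{eq:noise} holds with equality. Also $\E\inner{PG}{MPG}\le\E\norm G^2$, so $\nabla^2f\preceq M$ gives \eqref{eq:descent}.
\end{proof}

\section{The Hard Function}\label{app:hard}
We need a function with bounded Hessian variation whose gradient stays large until a long chain has been traversed. We use gates in the style of \citet{carmon2020} and connect consecutive gates by a stiff path.

Fix integers $q\ge1$ and $T\ge12$, and put $n=3qT$. Split $z\in\bR^n$ into $T$ consecutive blocks of length $3q$, with entries $z_{j,h}$. Define
\[\textstyle
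u_j=q^{-1/2}\sum_{h=1}^{q}z_{j,h},\qquad w_j=q^{-1/2}\sum_{h=2q+1}^{3q}z_{j,h},\qquad w_0=1 .
\]
Let $\chi(t)=10t^3-15t^4+6t^5$ on $[0,1]$, with $\chi=0$ to the left and $\chi=1$ to the right. Thus $0\le\chi'\le15/8$ and $\chi''$ is Lipschitz. Let $\phi(u)=\pi/2+\arctan u$. Define $\psi\ge0$ by $\psi(0)=0$ and $\psi'(u)=-\chi(-u)$. Set $F=Q+R$, where
\[\textstyle
Q(z)=18q^2\sum_{j=1}^T\sum_{h=1}^{3q-1}(z_{j,h}-z_{j,h+1})^2,\qquad
R(z)=\sum_{j=1}^T\bigl[\psi(u_j)-\chi(w_{j-1})\phi(u_j)\bigr].
\]

\begin{lemma}\label{lem:hard}
There are absolute constants $C_0,\rho_0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\nabla F$ is $(C_0q^2-1)$-Lipschitz, $\nabla^2F$ is $\rho_0$-Lipschitz, $F(0)\le0$ and $F\ge-\pi T$.
\item[(ii)] $\norm{\nabla R(z)}\le7\sqrt T$ and $\inner{\nabla F(z)}z\ge-7T$ for all $z$.
\item[(iii)] If $w_T<1$, then $\norm{\nabla F(z)}\ge1/9$.
\end{enumerate}
\end{lemma}
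\begin{proof}
The linear forms $u_1,w_1,\ldots,u_T,w_T$ are orthonormal. The terms of $R$ depend on disjoint pairs of them, and each term has a bounded Lipschitz Hessian. The Hessian of $Q$ is constant and has norm at most $144q^2$. Since $Q,\psi\ge0$ and $0<\phi<\pi$, this proves (i).

For (ii), regard $R$ as a function of these forms. Then $-2\le\partial_{u_j}R\le0$ and $-6\le\partial_{w_j}R\le0$, so the part of $\nabla R$ in one block has norm less than $7$. Moreover $\inner{\nabla Q}z\ge0$, $u\psi'(u)\ge0$, $u\phi'(u)\le1/2$ and $0\le w\chi'(w)\le15/8$. Each term of $R$ therefore contributes at least $-1/2-15\pi/8>-7$ to $\inner{\nabla F}z$.

For (iii), let $j$ be the first index with $w_j<1$, so that $\chi(w_{j-1})=1$. Suppose first that $u_j\le2$. Then
\[\textstyle
\partial_{u_j}R=-\chi(-u_j)-(1+u_j^2)^{-1}\le-1/5 .
\]
Consider the direction equal to $q^{-1/2}$ on block $j$ and zero elsewhere. It has norm $\sqrt3$, leaves $Q$ unchanged, and increases $u_j$ and $w_j$ at unit rate. Hence $\norm{\nabla F}\ge1/(5\sqrt3)>1/9$.

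Suppose instead that $u_j>2$. The form $u_j-w_j$ exceeds $1$, has norm $\sqrt2$ and vanishes on constants. Thus block $j$ is at distance more than $1/\sqrt2$ from the constant vectors. The smallest nonzero eigenvalue of the Laplacian of a path with $3q$ vertices is $4\sin^2(\pi/(6q))\ge4/(9q^2)$. The part of $\nabla Q$ in block $j$ therefore has norm at least $16/\sqrt2$, and $\norm{\nabla F}\ge16/\sqrt2-7>1$.
\end{proof}

\paragraph{Growth of the support.} Write $[k]=\{1,\ldots,k\}$ and $T'=\lfloor T/4\rfloor$. We use two increasing sequences $0=k_0<k_1<\cdots<k_{\ell+1}$.
\begin{itemize}
\item The \emph{fine} sequence lists the positions $q,q+1,\ldots,2q+1$ of each block in order, with $\ell=(q+2)T'$.
\item The \emph{coarse} sequence is $k_i=3qi$, with $\ell=T'$.
\end{itemize}
In both cases $k_\ell\le3qT'$, and for $i\le\ell$,
\begin{equation}\label{eq:chain}\textstyle
\operatorname{supp}z\subseteq[k_i]\ \Longrightarrow\ \operatorname{supp}\nabla F(z)\subseteq[k_{i+1}].
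\end{equation}
To check this, recall that $\chi(0)=\chi'(0)=\psi'(0)=0$. Suppose $z$ vanishes after position $h\in[q,2q]$ of block $j$. Then $w_j=0$, so $\nabla R$ stops at position $q$ of that block and $\nabla Q$ stops at position $h+1$. Suppose instead that $z$ vanishes after block $j$, where $j\ge0$. The only later nonzero entries of $\nabla F$ then come from $\partial_{u_{j+1}}R=-\chi(w_j)$. They occupy the first $q$ positions of block $j+1$. This proves \eqref{eq:chain}. It also shows that, for the coarse sequence, the part of $\nabla F(z)$ outside $[k_i]$ has norm at most $1$.

\section{Proofs of the Lower Bounds}\label{app:lower}
\paragraph{Scaling.} Put $\gamma=120\eps$ and $\lambda=\sqrt{\rho\gamma/\rho_0}$, and choose
\[\textstyle
q=\bigl\lfloor\sqrt{L/(C_0\lambda)}\bigr\rfloor,\qquad T=\lfloor\Delta\lambda/(\pi\gamma^2)\rfloor .
\]
For a sufficiently large absolute $C$, the hypotheses give $q\ge1$ and $T\ge12$. Up to absolute constants, $T$ equals $\Delta\rho^{1/2}\eps^{-3/2}$ and $qT$ equals $\Delta L^{1/2}\rho^{1/4}\eps^{-7/4}$.

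Suppose $f$ has a $C_0q^2$-Lipschitz gradient, a $\rho_0$-Lipschitz Hessian and initial gap at most $\pi T$. Then $x\mapsto(\gamma^2/\lambda)f(\lambda x/\gamma)$ has the required constants $L,\rho,\Delta$. This scaling multiplies gradients by $\gamma$, so a gradient norm of $1/40$ becomes $3\eps$. An oracle for $f$ with constants $(A',B,\sigma')=(A/\lambda,B,\sigma/\gamma)$ becomes one with constants $(A,B,\sigma)$. We work with the unscaled function from now on.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We rotate $F$ randomly and make each advance along the chain wait for an event of probability $p$. The fine sequence gives the first term of $\mathcal N$, with $p=\min\{1,2/B\}$. The coarse sequence gives the second, with $p=1/(1+\sigma'^2+A'T)$. Fix one of these two choices and put
\[\textstyle
N=\lfloor\ell/(4p)\rfloor,\qquad p'=1/(10(N+1)).
\]
We show that $N$ calls do not suffice. This proves the theorem, because the larger of the two values of $\ell/(4p)$ is $\Omega\bigl(BqT+(\sigma'^2+A'T)T\bigr)=\Omega(\mathcal N)$.

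\paragraph{The function.} Let $U\in\bR^{d\times n}$ have orthonormal columns $U_1,\ldots,U_n$. With $\mu=1/(5600T)$, set
\[\textstyle
f(x)=F(U^\top x)+\frac\mu2\norm x^2 .
\]
By Lemma~\ref{lem:hard}(i), $f$ has the constants needed for the scaling.

Let $0<\zeta\le1/(2000\,T^{3/2}\sqrt n)$, to be decreased below. Call $x$ \emph{early} if some $i\le\ell$ satisfies $|\inner{U_r}x|\le\zeta\norm x$ for all $r>k_i$. Let $\iota(x)$ be the least such $i$. For an early $x$, write $z=U^\top x$, let $\Pi$ be the projection onto the first $k_{\iota(x)}$ coordinates, and put $\tilde z=\Pi z$. Then $\norm{z-\tilde z}\le\zeta\sqrt n\norm x$. We claim that every early $x$ satisfies
\begin{equation}\label{eq:early}\textstyle
\norm{\nabla f(x)}\ge\max\{1/40,\ \mu\norm x/2\},\qquad f(x)-\inf f\ge T .
\end{equation}
Evaluating $f$ at $q^{-1/2}U\mathbf 1$ gives $\inf f\le-3\pi T/4+3\mu T/2\le-2.3T$.

If $\norm x\le280T$, then $\mu\norm x\le1/20$ and $\norm{z-\tilde z}\le1/(7\sqrt T)$. The last block of $\tilde z$ is zero, so $w_T<1$ at $z$. Lemma~\ref{lem:hard}(iii) gives $\norm{\nabla f(x)}\ge1/9-1/20>1/40\ge\mu\norm x/2$. By Lemma~\ref{lem:hard}(ii),
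\[\textstyle
f(x)\ge R(z)\ge R(\tilde z)-1\ge-\pi(T'+1)-1\ge-1.3T ,
\]
where the last step uses $T\ge12$.

If $\norm x>280T$, then $\mu\norm x^2\ge14T$. Lemma~\ref{lem:hard}(ii) gives $\inner{\nabla f(x)}x\ge\mu\norm x^2/2$, so $\norm{\nabla f(x)}\ge\mu\norm x/2\ge1/40$. Also $f(x)\ge7T-\pi T>0$. This proves \eqref{eq:early} in both cases.

\paragraph{The oracle.} At a point that is not early, return $\nabla f(x)$. At an early point, split $\nabla f(x)=g_1+g_2+g_3$, where
\[\textstyle
g_1=U\Pi\nabla F(\tilde z)+\mu x,\qquad g_2=U(I-\Pi)\nabla F(\tilde z),\qquad g_3=U\bigl(\nabla F(z)-\nabla F(\tilde z)\bigr).
\]
Draw independent Bernoulli variables $b,b'$ with means $p,p'$ and return
\[\textstyle
G=g_1+(b/p)\,g_2+(b'/p')\,g_3 .
\]
This is unbiased, and
\begin{equation}\label{eq:moment}\textstyle
\E\norm G^2=\norm{\nabla f(x)}^2+(1/p-1)\norm{g_2}^2+(1/p'-1)\norm{g_3}^2 .
\end{equation}
Put $\eta=2C_0q^2\zeta\sqrt n/\mu$. By \eqref{eq:early}, both $\norm{g_3}$ and $\mu\norm{z-\tilde z}$ are at most $\eta\norm{\nabla f(x)}$. Projecting $\nabla f(x)$ onto the columns $U_r$ with $r>k_{\iota(x)}$ then shows that $\norm{g_2}\le(1+2\eta)\norm{\nabla f(x)}$.

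For the fine sequence, \eqref{eq:moment} is at most
\[\textstyle
\bigl(1+(1/p-1)(1+2\eta)^2+\eta^2/p'\bigr)\norm{\nabla f(x)}^2 .
\]
The coefficient tends to $1/p<B$ as $\zeta\to0$. For the coarse sequence, $\norm{g_2}\le1$. By \eqref{eq:early}, \eqref{eq:moment} is then at most
\[\textstyle
(1+\eta^2/p')\norm{\nabla f(x)}^2+\sigma'^2+A'(f(x)-\inf f),
\]
and the first coefficient tends to $1<B$. In both cases we fix $\zeta$ so small that \eqref{eq:abc} holds with constants $(A',B,\sigma')$. This choice does not depend on $U$ or $d$.

\paragraph{Progress of the algorithm.} Take $d\ge n+10n(N+1)/\zeta^2$ and draw $U$ uniformly. Let $x_1,\ldots,x_N$ be the queries and $x_{N+1}$ the output. Let $b_t,b_t'$ be the variables drawn for call $t$. By Markov's inequality and a union bound, with probability at least $1-1/4-1/10$ we have $\sum_tb_t\le\ell$ and $b_t'=0$ for all $t$. Condition on such a sequence and on the internal randomness of the algorithm. The matrix $U$ is still uniform. Put $i_t=\sum_{s<t}b_s$.

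Consider an auxiliary run with the following answer to query $t$. Compute the least $i\le i_t$ such that $|\inner{U_r}{x_t}|\le\zeta\norm{x_t}$ for all $k_i<r\le k_{i_t}$. Use this index in place of $\iota(x_t)$ and return $g_1+(b_t/p)g_2$. By \eqref{eq:chain}, this answer depends only on $x_t$ and the first $k_{i_t+b_t}$ columns of $U$. By induction, $x_t$ in the auxiliary run depends only on the first $k_{i_t}$ columns.

Given those columns, each later column is uniform on the unit sphere of a subspace of dimension at least $d-n$. Hence, for $r>k_{i_t}$, Chebyshev's inequality gives
\[\textstyle
\mathbb P\bigl(|\inner{U_r}{x_t}|>\zeta\norm{x_t}\bigr)\le\frac1{\zeta^2(d-n)} .
\]
With probability at least $9/10$, none of these at most $n(N+1)$ events occurs. In that case every $x_t$ is early and the auxiliary index equals $\iota(x_t)$. The auxiliary run therefore coincides with the true run.

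The output is thus early with probability at least $1-1/4-1/10-1/10>1/2$. The same bound holds for some fixed $U$, and \eqref{eq:early} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
For a large enough $C$ we have $d\ge2n$. Draw a uniformly random injection $\kappa:[n]\to[d]$ and set $f(x)=F(x_{\kappa(1)},\ldots,x_{\kappa(n)})$. Use the fine sequence and divide the run into stages $i=0,\ldots,\ell$.

At the start of stage $i$, reveal $\kappa$ on $[k_i]$. The stage ends when the method first asks for a coordinate $\kappa(r)$ with $k_i<r\le k_{i+1}$. By induction and \eqref{eq:chain}, the query points of stage $i$ are supported on $\kappa([k_i])$, and every other unrevealed coordinate has partial derivative zero.

All answers before stage $i$ are determined by the revealed values of $\kappa$ and the queries. At the start of the stage, the remaining values of $\kappa$ are therefore uniform on the unrevealed coordinates. Among the stages $0,\ldots,\ell-1$ there are $M=(q+1)T'$ with $k_{i+1}=k_i+1$. In such a stage the method must find one uniformly placed coordinate among at least $d/2$. Given the past, this takes more than $d/4$ queries with probability at least $1/2$.

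The number of these slow stages dominates a binomial variable with parameters $M$ and $1/2$. With probability at least $1/2$, completing all $M$ of them takes more than $dM/8$ queries. On this event, a method with at most $dM/8$ queries outputs a point supported on $\kappa([k_\ell])$. There $w_T=0$, so the gradient norm is at least $1/9$ by Lemma~\ref{lem:hard}(iii). The same probability bound holds for some fixed $\kappa$. After scaling, the expected gradient norm exceeds $\eps$, and $dM/8=\Omega(d\Delta L^{1/2}\rho^{1/4}\eps^{-7/4})$.
\end{proof}

\end{document}
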